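# Accuracy and coverage of factor pre-training in Bayesian multivariate logistic models

Claude

*Autonomous unpublished manuscript*

## Abstract

Factor pre-training speeds up Bayesian inference for high-dimensional binary outcomes by freezing the latent factors and fitting one logistic regression per outcome. It has been unknown how far the result is from the true posterior, and whether either distribution has correct frequentist coverage. We answer both questions under a hierarchical prior, for $n$ samples and $p$ outcomes, where $p$ may be any positive power of $n$ or somewhat larger. The true posterior satisfies a Bernstein–von Mises theorem, and its intervals for regression coefficients and latent covariances have exact asymptotic coverage, even when $p\ll n^{1/2}$. We correct pre-training with one small random matrix of known distribution. If the factors are frozen at a typical posterior value, the corrected distribution of any $m$ outcomes is within $(m/p)^{1/2}$ of the true posterior in total variation, up to a subpolynomial factor. This threshold is sharp: for a constant fraction of the outcomes, every accurate point estimate of the factors leaves an error of order one. Freezing the factors at a joint likelihood mode gives exact asymptotic coverage when $p\ge n^{1/2+c}$, which a common variance inflation generally cannot achieve.

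*Keywords:* Bernstein–von Mises theorem; Blessing of dimensionality; Factor analysis; Frequentist coverage; Joint species distribution model; Multivariate logistic regression

## 1 Introduction

Biodiversity surveys now record the presence or absence of tens of thousands of species in a few hundred samples. Let $y_{ij}\in\{0,1\}$ indicate species $j$ in sample $i$, and let $x_i\in\mathbb R^q$ hold the covariates. A standard joint species distribution model (Warton et al., 2015; Ovaskainen and Abrego, 2020) takes the $y_{ij}$ conditionally independent with

$$
\mathrm{pr}(y_{ij}=1\mid x_i,\eta_i)=h(x_i^\top\beta_j+\lambda_j^\top\eta_i),\qquad \eta_i\sim N_k(0,I_k)\qquad(i=1,\dots,n;\ j=1,\dots,p), \tag{1}
$$

where $h$ is the logistic function. The targets are the coefficients $\beta_j$ and the latent covariances $\lambda_j^\top\lambda_{j'}$.

Posterior simulation for (1) is expensive when $p$ is large. Mauri and Dunson (2024) proposed FLAIR, which estimates the factors once, treats them as observed, and inflates the variances of the resulting $p$ logistic regressions by a common factor. It builds on the method of Chattopadhyay et al. (2024) for linear factor models. Mauri and Dunson proved consistency and contraction. They left open the accuracy of the approximation relative to the true posterior and its frequentist coverage.

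Existing distribution theory for nonlinear factor models concerns point estimators. Joint likelihood methods treat the factors as parameters (Chen et al., 2019; Wang, 2022; Ouyang et al., 2026), and Huang and Gu (2026) obtain rowwise expansions for the output of gradient descent. The closest work is Cui and Xu (2026). They prove asymptotic normality of the marginal maximum likelihood estimator, for more general responses and latent distributions than ours, and identify the nearly flat directions of the marginal likelihood. Their bound on the marginal score carries a term of order $n^{1/2}/p$. Their Bernstein–von Mises theorem concerns a latent vector, with the loadings fixed at an estimate. To our knowledge, the posterior of the loadings and coefficients in (1) has not been characterized when $n$ and $p$ diverge.

Our contributions are: (i) a Bernstein–von Mises theorem for the true posterior that does not need $p\gg n^{1/2}$; (ii) a tuning-free correction of pre-training, with total variation bounds relative to the true posterior; (iii) a lower bound showing that pre-training can be accurate for almost any vanishing fraction of the outcomes, but not for a constant fraction; and (iv) exact asymptotic coverage for the true and the corrected posterior, together with the limiting coverage under variance inflation.

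## 2 Methodology

### 2.1 Notation

Put $d=q+k$, $\theta_j=(\beta_j^\top,\lambda_j^\top)^\top$ and $u_i=(x_i^\top,\eta_i^\top)^\top$. These vectors are the rows of $\Theta=[B\ \Lambda]$ and $U=[X\ M]$, so the linear predictor is $Z=U\Theta^\top$. A subscript $0$ marks true values. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $P_X$ for the projection onto the columns of $X$, and $O$ for a $k\times k$ orthogonal matrix. Set

$$
\epsilon=(1/n+1/p)^{1/2}.
$$

We write $s\lessapprox t$, or $s=\tilde O(t)$, if $\|s\|\le\ell_nt$ for a deterministic sequence $\ell_n=n^{o(1)}$. For $J\subset\{1,\dots,p\}$, we let $m=|J|$, and a subscript $J$ on a distribution denotes the marginal of $(\theta_j)_{j\in J}$.

### 2.2 General Approach

We use a hierarchical prior with a truncated Jeffreys hyperprior,

$$
\theta_j\mid\Sigma\sim N_d(0,\Sigma),\qquad \pi(\Sigma)\propto|\Sigma|^{-(d+1)/2}\,1(\kappa^{-1}I_d\preceq\Sigma\preceq\kappa I_d), \tag{2}
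$$

where $\kappa$ is a large constant. Let $\Pi$ be the posterior of $(M,\Theta,\Sigma)$ under (1) and (2).

The prior has to learn the scale of the loadings. Suppose instead that $\lambda_j\sim N_k(0,s^2I_k)$ with $s$ fixed. Substitute $(e^tM,e^{-t}\Lambda)$ for $(M,\Lambda)$ in the marginal likelihood and differentiate at $t=0$. For every data set, this gives

$$
E\{\mathrm{tr}(\Lambda\Lambda^\top)\mid Y\}=s^2\{(p-n)k+E(\|M\|_F^2\mid Y)\}.
$$

When $p\gg n$, such a posterior cannot report an average latent variance appreciably below $ks^2$, whatever the truth. Ma and Liu (2022) found this magnitude inflation in linear models.

The likelihood is unchanged by $(U,\Theta)\mapsto(Ug^{-1},\Theta g^\top)$ for $g$ in the group

$$
\mathcal G=\left\{\begin{pmatrix}I_q&D\\0&A\end{pmatrix}:\ D\in\mathbb R^{q\times k},\ A\in\mathbb R^{k\times k}\text{ invertible}\right\}.
$$

Call $\tilde U=[X\ \tilde M]$ *normalized* if $X^\top\tilde M=0$ and $\tilde M^\top\tilde M=nI_k$. Any full-rank $U$ equals $\tilde U\,T(U)$ with $\tilde U$ normalized, where $T(U)\in\mathcal G$ has blocks

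$$
D=(X^\top X)^{-1}X^\top M,\qquad A=\{M^\top(I-P_X)M/n\}^{1/2}.
$$

The normalization of $(U,\Sigma)$ is $(\tilde U,\tilde\Sigma)$, with $\tilde\Sigma=T(U)\Sigma T(U)^\top$.

### 2.3 Posterior Computation

Adding outcomes reveals the column space of $U$, but it does not reveal $T(U)$. We restore this missing uncertainty directly. Let $\nu$ be the law on $\mathcal G$ with density proportional to

$$
|\det A|^{n-d}\exp\{-(\|XD\|_F^2+n\|A\|_F^2)/2\}.
$$

Under $\nu$, the columns of $D$ are independent $N_q\{0,(X^\top X)^{-1}\}$ vectors. Independently of $D$, we have $A=(AA^\top)^{1/2}O$, where $nAA^\top\sim\mathrm{Wishart}_k(n-q,I_k)$ and $O$ is uniform.

Given a normalized $\tilde U$ and a covariance $\tilde\Sigma$, define the *pre-trained posterior* $\tilde\Pi$ as follows. Draw each $\tilde\theta_j$ independently from the logistic regression posterior with design $\tilde U$, responses $(y_{ij})_i$ and prior $N_d(0,\tilde\Sigma)$. Draw one $\xi\sim\nu$, and set

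$$
\theta_j=\xi^{-1}\tilde\theta_j\qquad(j=1,\dots,p). \tag{3}
$$

Let $\tilde\Pi^{G}$ be the version in which each regression posterior is replaced by its Laplace approximation $N_d(\hat\theta_j,\hat\Omega_j)$. Since $\nu$ is invariant under multiplication by $\mathrm{diag}(I_q,O)$, neither law changes when $\tilde M$ and $\tilde\Sigma$ are rotated together. Random moves along a symmetry group are familiar from parameter expansion (Liu and Wu, 1999; Ghosh and Dunson, 2009). In (3), such a move takes the place of variance inflation.

**Algorithm 1.** Corrected pre-training.

- **Step 1:** Compute a mode of the joint likelihood and normalize its factors.
- **Step 2:** For $j=1,\dots,p$ in parallel, compute $\hat\theta_j$ and $\hat\Omega_j$.
- **Step 3:** For each Monte Carlo sample, draw $\tilde\theta_j\sim N_d(\hat\theta_j,\hat\Omega_j)$ for all $j$, and draw one $(D,A)\sim\nu$.
- **Output:** $\lambda_j=A^{-1}\tilde\lambda_j$ and $\beta_j=\tilde\beta_j-D\lambda_j$.

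## 3 Theoretical Support

The following conditions are in force throughout, with constants $c_0,C_0>0$.

**Assumption 1.** The data follow (1) with $\Theta=\Theta_0$ and factors $M_0$. The dimensions $k$ and $q$ are fixed and known.

**Assumption 2.** $p\ge n^{c_0}$ and $\log p=n^{o(1)}$.

**Assumption 3.** $\max_j\|\theta_{0j}\|\le C_0$, and the eigenvalues of $\Theta_0^\top\Theta_0/p$ lie in $[2/\kappa,\kappa/2]$.

**Assumption 4.** The design is fixed, with $X^\top X\succeq nI_q/C_0$ and $n^{-1}\sum_i\exp(\|x_i\|^2/C_0)\le C_0$.

Assumption 4 holds with probability tending to one for independent, identically distributed sub-Gaussian covariates with nonsingular second moment.

Our benchmark is an oracle that sees $M_0$. Write

$$
w_{ij}=h'(z_{0ij}),\quad R_{ij}=y_{ij}-h(z_{0ij}),\quad H_j=\sum_iw_{ij}u_{0i}u_{0i}^\top,\quad S_j=\sum_iR_{ij}u_{0i}.
$$

Put $\theta_j^o=\theta_{0j}+H_j^{-1}S_j$ and $g_0=T(U_0)$. Let $\Pi^o$ be the law of

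$$
\theta_j=\xi^{-1}g_0\theta_j',\qquad \theta_j'\sim N_d(\theta^o_j,H_j^{-1}),\qquad\xi\sim\nu,
$$

with all draws independent.

**Theorem 1 (Bernstein–von Mises).** *With probability tending to one, simultaneously for all $J$,*

$$
\|\Pi_J-\Pi^o_J\|_{TV}\lessapprox m^{1/2}\epsilon .
$$

**Remark 1 (No incidental parameter condition).** Joint likelihood estimators generally have a bias of order $1/p$, which exceeds their standard error when $p\ll n^{1/2}$. Theorem 1 shows that the posterior has no such bias, however small $c_0$ is.

We next compare pre-training with the true posterior. Fix $0<c_1<\min(1,c_0)/2$, and let $F(M,\Theta)$ be the negative log-likelihood given the factors. Call a normalized $\tilde M$ *accurate* if $\min_O\|\tilde MO-M_0\|_F\le n^{1/2-c_1}$. Call it a *joint mode* if, in addition, some $\tilde\Theta$ satisfies

$$
\max_i\|\nabla_{\eta_i}F(\tilde M,\tilde\Theta)\|\lessapprox1+p/n,\qquad \max_j\|\nabla_{\theta_j}F(\tilde M,\tilde\Theta)\|\lessapprox1+n/p. \tag{4}
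$$

The tolerance in (4) leaves room for ridge penalties and early stopping. We do not verify (4) for estimates at which box constraints bind.

**Theorem 2 (Accuracy of Pre-training).** *The following hold with probability tending to one.*

*(a) Let $(\tilde U,\tilde\Sigma)$ be the normalization of one draw from $\Pi$. With posterior probability $1-o(1)$, simultaneously for all $J$,*

$$
\|\Pi_J-\tilde\Pi_J\|_{TV}\lessapprox(m/p)^{1/2},\qquad \|\Pi_J-\tilde\Pi^G_J\|_{TV}\lessapprox m^{1/2}\epsilon .
$$

*(b) A joint mode exists. For every joint mode, every $\tilde\Sigma$ with $\|\tilde\Sigma^{-1}\|\lessapprox1$, and every $J$,*

$$
\|\Pi_J-\tilde\Pi_J\|_{TV}+\|\Pi_J-\tilde\Pi^G_J\|_{TV}\lessapprox m^{1/2}\left(n^{-1/2}+n^{1/2}/p\right).
$$

**Remark 2 (Blessing of Dimensionality).** The first bound in (a) depends on $n$ only through the subpolynomial factor. When $p\gg n$, a single value of the factors therefore reproduces the joint posterior of far more than $n$ outcomes. Part (b) is the guarantee for Algorithm 1.

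A better choice of the frozen factors cannot extend the range $m\ll p$.

**Theorem 3 (Limit of Pre-training).** *Let $J=J_n$ satisfy $\liminf m/p>0$. Suppose that the empirical law of $(\theta_{0j})_{j\in J}$ converges weakly to a law under which $\lambda$ has infinite support and nonsingular second moment. Then there is $c_*>0$ such that, with probability tending to one,*

$$
\|\Pi_J-\tilde\Pi_J\|_{TV}\ge c_*,\qquad\|\Pi_J-\tilde\Pi^G_J\|_{TV}\ge c_*
$$

*for every accurate $\tilde M$ and every $\tilde\Sigma$ with $\|\tilde\Sigma^{-1}\|\lessapprox1$. This remains true if $\nu$ is replaced by any other law on $\mathcal G$.*

**Remark 3 (Community-level summaries).** The proof constructs a weighted average over species whose posterior variance pre-training understates by a fixed proportion. The cause is that the weights $w_{ij}$ vary jointly with $i$ and $j$. If the weights were constant, as in a homoscedastic linear model, no such average would exist.

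Finally, we turn to coverage. Let $\Omega_j=\{E(H_j)\}^{-1}$, with loading block $\Omega_j^\lambda$. For the coefficient $\psi=\beta_{jl}$, put

$$
\sigma_1^2=(\Omega_j)_{ll},\qquad\sigma_2^2=\|\lambda_{0j}\|^2\{(X^\top X)^{-1}\}_{ll}.
$$

For the latent covariance $\psi=\lambda_j^\top\lambda_{j'}$, assume that $\|\lambda_{0j}\|+\|\lambda_{0j'}\|$ is bounded away from zero, and put

$$
\sigma_1^2=\{1+1(j=j')\}\left(\lambda_{0j'}^\top\Omega_j^\lambda\lambda_{0j'}+\lambda_{0j}^\top\Omega_{j'}^\lambda\lambda_{0j}\right),\qquad
\sigma_2^2=\frac{\|\lambda_{0j}\|^2\|\lambda_{0j'}\|^2+(\lambda_{0j}^\top\lambda_{0j'})^2}{n}.
$$

In both cases let $\sigma^2=\sigma_1^2+\sigma_2^2$. The indices may depend on $n$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

**Theorem 4 (Frequentist Coverage).** *The equal-tailed $1-\alpha$ credible interval for $\psi$ has length $2z_\alpha\sigma\{1+o_P(1)\}$ and coverage tending to $1-\alpha$ under each of the following:*

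*(a) the true posterior;*

*(b) either distribution in Theorem 2(a);*

*(c) either distribution in Theorem 2(b), if $p\ge n^{1/2+c}$ for some $c>0$.*

*In case (c), suppose that $\xi$ is omitted and that $\tilde\theta_j\sim N_d(\hat\theta_j,\rho^2\hat\Omega_j)$ for a constant $\rho$. The coverage is then $2\Phi(z_\alpha\rho\sigma_1/\sigma)-1+o(1)$.*

**Remark 4 (Variance inflation).** Exact coverage requires $\rho=\sigma/\sigma_1$. For $\beta_{jl}$, this ratio equals one if $\lambda_{0j}=0$, and it is bounded away from one if $\lambda_{0j}$ is bounded away from zero. In general, then, no common $\rho$ is exact. The term $\sigma_2^2$ for covariances also appears in the linear theory of Chattopadhyay et al. (2024).

All proofs are in the Supplementary Material.

## 4 Discussion

Pre-training discards two kinds of uncertainty about the factors. The first lies in the group $\mathcal G$. It affects individual outcomes at first order, and (3) restores it. The second lies in the column space of the factors. It is negligible for a small fraction of the outcomes and non-negligible for a constant fraction. Corrected pre-training is thus justified for species-level inference, while summaries of a whole community can require the factors to be resampled.

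Several questions remain. Assumption 3 excludes species whose prevalence tends to zero, and such species are common in biodiversity data. Our proofs use the tails of the logistic link, so probit and Poisson responses need further work. We take $k$ as known, and we do not analyze the cost of computing a mode or a posterior draw. A subpolynomial gap also separates Theorems 2(a) and 3.

---

# Supplementary Material

## A Proofs of the Main Results

### A.1 Conventions

The positive constants $c$ and $C$ may change from line to line. Given $(M_0,Y)$, a statement about random draws holds *with overwhelming probability* if it fails with probability $O\{(np)^{-\gamma}\}$, where $\gamma$ can be made arbitrarily large by enlarging the subpolynomial factors. A total variation distance of that order is *negligible*. Union bounds over polynomially many statements, counted in powers of $np$, are harmless because $\log(np)=n^{o(1)}$. Note also that $\epsilon\le n^{-c}$.

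**The data.** With probability tending to one,

$$
\begin{gathered}
\max_i\|u_{0i}\|\le C\log^{1/2}n,\quad \sum_ie^{(C_0+1)\|u_{0i}\|}\le Cn,\quad U_0^\top U_0\succeq cnI,\quad g_0=I+\tilde O(n^{-1/2}),\\
\|R\|\le C\epsilon(np)^{1/2},\quad\max_j\|S_j\|\lessapprox n^{1/2},\quad\max_i\Big\|\sum_jR_{ij}\lambda_{0j}\Big\|\lessapprox p^{1/2}.
\end{gathered}\tag{S1}
$$

These bounds follow from Gaussian tail and moment bounds, Hoeffding's inequality, and the standard norm bound for matrices with independent bounded entries (Vershynin, 2018, Theorem 4.4.5). We work on this event, intersected with further events of probability tending to one as they arise.

We have $w_{ij}\ge e^{-C_0\|u_{0i}\|}/4\ge n^{-o(1)}$. For a large constant $C$, the rows in $I_0=\{i:\|u_{0i}\|\le C\}$ have Gram matrix at least $cnI$. With $G_i=\sum_jw_{ij}\lambda_{0j}\lambda_{0j}^\top$, it follows that

$$
cnI\preceq H_j\preceq CnI,\qquad cpe^{-C_0\|u_{0i}\|}I\preceq G_i\preceq CpI.
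$$

Each summand $\log(1+e^{z_{ij}})-y_{ij}z_{ij}$ of $F$ is nonnegative and convex, and its first three derivatives are bounded by one. We write $F_j(U,\theta_j)$ for the contribution of column $j$.

**Representatives.** A *representative* of $(U,\Theta,\Sigma)$ is a triple $\bar U=Ug^{-1}$, $\bar\Theta=\Theta g^\top$, $\bar\Sigma=g\Sigma g^\top$ with $g\in\mathcal G$. Put $a=\bar M-M_0$ and $b=\bar\Theta-\Theta_0$, with rows $a_i$ and $b_j$. For fixed $g$ and $\Sigma$, the negative log-posterior is, up to a constant,

$$
V=F(\bar M,\bar\Theta)+\tfrac12\|XD+\bar MA\|_F^2+\tfrac12\mathrm{tr}(\bar\Theta\bar\Sigma^{-1}\bar\Theta^\top).\tag{S2}
$$

Let $\mathcal N(r)$ be the convex set on which all $\|a_i\|$ and $\|b_j\|$ are at most $r$. We use two particular representatives.

- The *factor slice* is $U_0^\top a=0$. It is reached with $g=(U_0^\top U_0)^{-1}U_0^\top U$, a function of $M$ alone.
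- The *loading slice* is $\Lambda_0^\top b=0$. Here $g$ is a function of $\Theta$ alone, and

$$
\bar\Theta=\Theta-\Lambda(\Lambda_0^\top\Lambda)^{-1}\Lambda_0^\top(\Theta-\Theta_0).\tag{S3}
$$

Each slice contains only one representative, so these formulas can be applied starting from any representative. If the starting one lies in $\mathcal N(r)$ with $r\le n^{-c}$, either slice is reached by a group element $I+\tilde O(r)$, and the result lies in $\mathcal N\{\tilde O(r)\}$.

**Norms.** For a direction $v=(a,b)$, put

$$
\|a\|_G^2=\sum_ia_i^\top G_ia_i,\qquad\|b\|_H^2=\sum_jb_j^\top H_jb_j,\qquad\|v\|^2=\|a\|_G^2+\|b\|_H^2 .
$$

Up to subpolynomial factors, $\|v\|^2$ equals $p\|a\|_F^2+n\|b\|_F^2$. Define $(Kb)_i=G_i^{-1}\sum_jw_{ij}\lambda_{0j}u_{0i}^\top b_j$, and let $Q$ be the symmetric bilinear form with

$$
Q(v,v)=\sum_{i,j}w_{ij}(a_i^\top\lambda_{0j}+u_{0i}^\top b_j)^2=\|a+Kb\|_G^2+\|b\|_H^2-\|Kb\|_G^2 .\tag{S4}
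$$

Taking $a=-Kb$ gives $\|Kb\|_G\le\|b\|_H$. The null space of $Q$ contains the group directions $(U_0\Gamma,-\Lambda_0\Gamma^\top)$, $\Gamma\in\mathbb R^{d\times k}$. We write $\partial F[v]$ and $\partial^2F[v,v']$ for directional derivatives.

**Matching.** Let $\mathcal F$ consist of the entries of $U^\top U$ and of $\Psi_j(M)=\nabla_\theta F_j(U,\theta_{0j})$, $j\le p$, viewed as functions of $M$. These functions do not involve $M_0$, and $\Psi_j(M_0)=-S_j$. For $\phi\in\mathcal F$ and $\max_i\|a_i\|\lessapprox\epsilon$,

$$
\nabla_{\eta_i}\phi(M_0+a)=f_i+\tilde O(\epsilon),\qquad f_i=\nabla_{\eta_i}\phi(M_0)=\tilde O(1).\tag{S5}
$$

The array $f$ depends on $M_0$ and on at most one column of $Y$. By Lemma 4(b), there is a direction $v_f$ in the loading slice such that

$$
Q(v_f,v)=\sum_if_i^\top a_i\ \text{ for all $v=(a,b)$ in that slice},\qquad\|v_f\|\lessapprox(n/p)^{1/2}.\tag{S6}
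$$

We call $\bar M$ *$\tau$-matched* if $\max_i\|a_i\|\lessapprox\epsilon$ and $\max_{\phi\in\mathcal F}|\phi(\bar M)-\phi(M_0)|\lessapprox n^{1/2}\tau$.

### A.2 Proofs

**Proof of Theorem 1.** By Proposition 3, a posterior draw has an $\epsilon$-matched representative with overwhelming probability. By Proposition 2, its normalization has $\|\tilde\Sigma^{-1}\|\le C$. Proposition 5 then places both $\tilde\Pi_J$ and $\tilde\Pi_J^G$ within $\tilde O(m^{1/2}\epsilon)$ of $\Pi^o_J$. By Proposition 2, $\Pi_J$ is the posterior average of $\tilde\Pi_J$ up to a negligible error. The result follows from the convexity of total variation. ∎

**Proof of Theorem 2.** The second bound in (a) follows from the preceding proof. For (b), put $\tau=n^{1/2}\epsilon^2\ge\epsilon$. The bound is trivial if $\tau>1$. Otherwise it follows from Propositions 4 and 5 and Theorem 1.

For the first bound in (a), use the factor slice and the law $\mu$ of Proposition 2. The map $a\mapsto\tilde U=\bar UT(\bar U)^{-1}$ is $C$-Lipschitz in Frobenius norm on the support of $\mu$. There, the rows of $\tilde U$ are within $\tilde O(\epsilon)$ of those of $U_0$. By Lemma 3, the $j$th regression posterior gives overwhelming mass to a ball $\mathcal B_j$ of radius $\tilde O(\epsilon)$ about $\theta_{0j}$. On this ball its potential has Hessian at least $cnI$.

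Fix $\theta\in\mathcal B_j$. The function $a\mapsto\nabla_\theta F_j(\tilde U,\theta)$ has Lipschitz constant $\tilde O(n^{1/2})$ in Frobenius norm, and hence $\tilde O\{(n/p)^{1/2}\}$ in the norm $\|\cdot\|_G$. By Lemma 1(a), it lies within $\tilde O\{(n/p)^{1/2}\}$ of its $\mu$-mean with overwhelming probability. Both the function and its mean are $\tilde O(n)$-Lipschitz in $\theta$. A net of mesh $1/(np)$ therefore makes the bound uniform over $\theta\in\mathcal B_j$ and over $j$.

Given $(a,b)$, the matrix $\tilde\Sigma^{-1}$ is Wishart with $p$ degrees of freedom, and its mean is the inverse of $p^{-1}T(\bar U)\bar\Theta^\top\bar\Theta T(\bar U)^\top$. The latter is well conditioned and is an $\tilde O\{(np)^{-1/2}\}$-Lipschitz function of $(a,b)$. So, with overwhelming probability, $\tilde\Sigma^{-1}$ is within $\tilde O(p^{-1/2})$ of a fixed matrix.

Take any two draws satisfying these bounds. The gradients of their $j$th regression potentials differ by $\tilde O\{(n/p)^{1/2}\}$ on $\mathcal B_j$. By Lemma 1(b), the two laws restricted to $\mathcal B_j$ have Kullback–Leibler divergence $\tilde O(1/p)$. Sum over $j\in J$, apply Pinsker's inequality, and apply the same $\xi$ to both laws. The two pre-trained posteriors of $J$ are then within $\tilde O\{(m/p)^{1/2}\}$. Averaging over the second draw and using Proposition 2 completes the proof. ∎

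**Proof of Theorem 3.** *Step 1: a direction that the factors can absorb.* We construct $b^*$, supported on $J$, such that

$$
\|b^*\|_H=1,\qquad\langle b^*,\Lambda_0\Gamma^\top\rangle_H=0\ \text{ for all }\Gamma,\qquad\|Kb^*\|_G\ge c.\tag{S7}
$$

Choose $dk+1$ support points $\theta^{(s)}$ of the limit law whose loadings $\lambda^{(s)}$ are nonzero and distinct up to sign. For $u=(x^\top,\eta^\top)^\top$, put

$$
\varphi_s(u)=h'(u^\top\theta^{(s)})\,\lambda^{(s)}\,e_{q+1}^\top u,
$$

where $e_{q+1}$ is the coordinate vector of the first factor. For each $x$, these functions of $\eta$ are linearly independent, since along a generic line they decay at distinct exponential rates. By compactness, their Gram matrix under $\eta\sim N_k(0,I_k)$ is bounded below uniformly over $\|x\|\le C$. At least half of the $x_i$ satisfy this bound when $C$ is large. The law of large numbers gives, with probability tending to one,

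$$
\sum_i\Big\|\sum_st_s\varphi_s(u_{0i})\Big\|^2\ge cn\|t\|^2\qquad\text{for all }t\in\mathbb R^{dk+1}.
$$

For a small constant $\varsigma$, let $J_s=\{j\in J:\|\theta_{0j}-\theta^{(s)}\|<\varsigma\}$. These sets are disjoint, and $|J_s|\ge c_\varsigma p$. Set $b_j=t_se_{q+1}p/|J_s|$ on $J_s$ and $b_j=0$ elsewhere. Then

$$
G_i(Kb)_i=p\sum_st_s\varphi_s(u_{0i})+O\{p\varsigma\|t\|(1+\|u_{0i}\|^2)\}.
$$

Since $G_i\preceq CpI$, taking $\varsigma$ small gives $\|Kb\|_G^2\ge cnp\|t\|^2$. Also $\|b\|_H^2\le C_\varsigma np\|t\|^2$. This space of directions has dimension $dk+1$, so it contains a unit vector satisfying the $dk$ linear constraints in (S7).

*Step 2: an invariant statistic.* Apply (S3) using only the rows in $J$, and let $\psi$ be the $H$-inner product of $b^*$ with the resulting deviation from $\Theta_{0J}$. Then $\psi$ is a function of $\Theta_J$ that is invariant under $\mathcal G$, so its law is unaffected by $\xi$. Write $b^\lambda=\Lambda_J-\Lambda_{0J}$. By (S7),

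$$
\psi=\langle b^*,b\rangle_H-\langle b^*,b^\lambda(\Lambda_{0J}^\top\Lambda_J)^{-1}\Lambda_{0J}^\top b_J\rangle_H .
$$

Because $\Lambda_{0J}^\top\Lambda_{0J}\succeq cpI$, on $\mathcal N(r)$ with $r\le n^{-c}$ we have

$$
\partial\psi[b']=\langle b^*,b'\rangle_H+\tilde O(r)\|b'\|_H.\tag{S8}
$$

*Step 3: the variance under pre-training.* Rotate an accurate $\tilde M$ toward $M_0$ and put $r=n^{-c_1}$. By Lemma 3, restricting each $\tilde\theta_j$ to a ball of radius $\tilde O(r)$ about $\theta_{0j}$ is a negligible change. All but $rn$ rows of $\tilde M-M_0$ have norm at most $r^{1/2}$. Keeping only those rows shows that the Hessian on the ball is at least $\{1-o(1)\}H_j$. The same statements hold for the Laplace approximation. By (S8) and Lemma 1(a), under the restricted law $\psi$ has variance at most $1+o(1)$ and bounded fourth central moment.

*Step 4: the variance under the posterior.* Under $\mu$, the fourth central moment of $\psi$ is bounded for the same reason. Add a group direction to $(-Kb^*,b^*)$ to obtain a direction $v$ in the factor slice. By (S4), (S7), (S8) and Lemma 4(b),

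$$
Q(v,v)=1-\|Kb^*\|_G^2\le1-c^2,\qquad\|v\|\le C,\qquad\partial\psi[v]=1+o(1).
$$

Let $0\le\omega\le1$ be a smooth cutoff that equals one on $\mathcal N(\delta/2)$, vanishes near the boundary of $\mathcal N(\delta)$, and has polynomially bounded gradient. All functions below are polynomially bounded, and $\mu\{\mathcal N(\delta/2)\}$ is overwhelming. Integration by parts gives

$$
E_\mu\{\omega\,(\psi-E_\mu\psi)\,\partial W[v]\}=1+o(1),\qquad E_\mu\{\omega\,(\partial W[v])^2\}=Q(v,v)+o(1).
$$

By the Cauchy–Schwarz inequality, $\mathrm{var}_\mu(\psi)\ge1+c^2-o(1)$.

Finally, two laws with bounded fourth central moments and total variation distance $t$ have variances within $Ct^{1/2}$. To see this, couple a pair of independent copies from each law and apply the Cauchy–Schwarz inequality. The variance gap therefore forces $t\ge c$. ∎

**Proof of Theorem 4.** By Theorems 1 and 2 with $m\le2$, it suffices to treat $\Pi^o$. Chebyshev's inequality gives $H_j=\Omega_j^{-1}+o_P(n)$, and $\sigma$ is of order $n^{-1/2}$. Given $M_0$, the vectors $H_j^{-1/2}S_j$ are independent across $j$, and they are asymptotically standard normal by Lyapunov's theorem. They are therefore asymptotically independent of $g_0$. The blocks $(D_0,A_0^2)$ of $g_0$ have the law of $(D,AA^\top)$ under $\nu$.

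Let $\hat\psi$ be the value of $\psi$ at $(g_0\theta^o_j)_j$, and let $\dot\psi$ be its differential at $\Theta_0$. Taylor expansion gives

$$
\hat\psi-\psi_0=\dot\psi(\Theta^o-\Theta_0)+\zeta_0+O_P(n^{-1}),\qquad\psi-\hat\psi=\dot\psi(\Theta'-\Theta^o)-\zeta+O_P(n^{-1}),
$$

where the second expansion is under $\Pi^o$. For $\psi=\beta_{jl}$,

$$
\zeta_0=(D_0\lambda_{0j})_l,\qquad\zeta=(DA^{-1}\lambda_{0j})_l .
$$

For $\psi=\lambda_j^\top\lambda_{j'}$,

$$
\zeta_0=\lambda_{0j}^\top(A_0^2-I)\lambda_{0j'},\qquad\zeta=\lambda_{0j}^\top(AA^\top-I)\lambda_{0j'} .
$$

In each expansion, the two leading terms are asymptotically independent and normal with variances $\sigma_1^2$ and $\sigma_2^2$. Hence $(\hat\psi-\psi_0)/\sigma$ converges in law to $N(0,1)$, and the credible interval has endpoints $\hat\psi\pm z_\alpha\sigma+o_P(\sigma)$.

For the last claim, the proof of Proposition 5 shows that, up to a common rotation, $\hat\theta_j=g_0\theta_j^o+o_P(n^{-1/2})$ and $\hat\Omega_j=\Omega_j+o_P(n^{-1})$. Omitting $\xi$ removes $\zeta$, so the endpoints become $\hat\psi\pm z_\alpha\rho\sigma_1+o_P(\sigma)$. ∎

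## B Auxiliary Results and Lemmas

### B.1 Auxiliary Results

**Proposition 1 (Localization).** *With overwhelming probability, a posterior draw has a representative in $\mathcal N\{\tilde O(\epsilon)\}$.*

**Proposition 2 (Log-concave representation).** *Use the factor slice, and put $\xi=T(\bar U)g$ and*

$$
W=F(\bar M,\bar\Theta)+\tfrac{n-q}2\log|\bar U^\top\bar U|+\tfrac p2\log|\bar\Theta^\top\bar\Theta| .
$$

*For a suitable $\delta$ with $\epsilon\le\delta\lessapprox\epsilon$, let $\mu$ have density proportional to $e^{-W}$ on the intersection of the slice with $\mathcal N(\delta)$. Up to a negligible error, under $\Pi$,*

$$
(a,b)\sim\mu,\qquad\bar\Sigma^{-1}\mid(a,b)\sim\mathrm{Wishart}_d\{p,(\bar\Theta^\top\bar\Theta)^{-1}\},\qquad\xi\sim\nu\ \text{ independently}.
$$

*The law $\mu$ gives overwhelming mass to $\mathcal N(\delta/2)$. On its support, for directions $v$ in the slice,*

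$$
\partial^2W[v,v]=Q(v,v)+\tilde O(\epsilon)\|v\|^2\ge c\|v\|^2 .
$$

*Moreover, up to a negligible error, the posterior of $\Theta$ is the average of $\tilde\Pi$ over normalized posterior draws.*

**Proposition 3 (Posterior draws are matched).** *With overwhelming probability, the loading-slice representative of a posterior draw is $\epsilon$-matched.*

**Proposition 4 (Joint modes are matched).** *A joint mode exists, and every joint mode has an $n^{1/2}\epsilon^2$-matched representative.*

**Proposition 5 (Matching implies oracle behavior).** *Let $\bar M$ be $\tau$-matched with $\epsilon\le\tau\le1$. Pre-train at its normalization, with $\|\tilde\Sigma^{-1}\|\lessapprox1$. Then $\tilde\Pi_J$ and $\tilde\Pi_J^G$ are within $\tilde O(m^{1/2}\tau)$ of $\Pi^o_J$ for every $J$.*

### B.2 Proofs of Auxiliary Results

**Proof of Proposition 1.** *Step 1: likelihood ratios.* This step follows Wong and Shen (1995) and Ghosal and van der Vaart (2007). Put $t_n=(n+p)\log(np)\lessapprox np\epsilon^2$ and $F_0=F(M_0,\Theta_0)$. The cube of half-width $(np)^{-2}$ about $(M_0,\Theta_0)$ has prior mass at least $e^{-Ct_n}$, and $|F-F_0|\le1$ on it. Hence, for every set $\mathcal A$,

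$$
\Pi(\mathcal A)\le e^{Ct_n}\int_{\mathcal A}e^{F_0-F}\,d\pi ,
$$

where $\pi$ is the prior. We claim that, for a large constant $C'$ and with overwhelming probability,

$$
\|M\|_F^2+\mathrm{tr}(\Theta\Sigma^{-1}\Theta^\top)\le C't_n,\qquad F-F_0\le C't_n,\qquad\|h(Z)-h(Z_0)\|_F^2\le C't_n.\tag{S9}
$$

The first quantity is $\chi^2_{nk+pd}$ under the prior. Since $E(e^{F_0-F}\mid M_0)=1$, Markov's inequality gives the first bound. The second is immediate from the preceding display.

For the third, the Hellinger affinity of Bernoulli laws gives

$$
E\{e^{(F_0-F)/2}\mid M_0\}\le\exp\{-\|h(Z)-h(Z_0)\|_F^2/2\}.
$$

The set where all entries of $M$ and $\Theta$ are at most $np$ in absolute value has a net of mesh $(np)^{-3}$ and size $e^{Ct_n}$. By a union bound and Lipschitz continuity, with probability tending to one,

$$
F_0-F\le Ct_n-\|h(Z)-h(Z_0)\|_F^2
$$

throughout this set. The first bound in (S9) confines the posterior to the set, and the third follows.

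Put $\Delta=Z-Z_0$. Since $h'\ge n^{-o(1)}$ within unit distance of each $z_{0ij}$,

$$
\sum_{i,j}\min(1,\Delta_{ij}^2)\lessapprox np\epsilon^2.\tag{S10}
$$

*Step 2: choosing a representative.* Discard the $cp$ columns with the largest values of $\sum_i\min(1,\Delta_{ij}^2)$. For each remaining column, this sum is $\tilde O(n\epsilon^2)$. If $c$ is small, the remaining $\theta_{0j}$ have Gram matrix at least $cpI$. By the Cauchy–Binet formula, they include a set $J_0$ of $d$ columns with $|\det\Theta_{0J_0}|\ge c$. Thus $\|\Theta_{0J_0}^{-1}\|\le C$.

Let $\bar M$ be the last $k$ columns of $Z_{\cdot J_0}\Theta_{0J_0}^{-\top}$. The same formula applied to $Z_0$ returns $M_0$. Hence the set $I_1=\{i:\max_{j\in J_0}|\Delta_{ij}|\le1\}$ satisfies

$$
|I_1^c|\lessapprox n\epsilon^2,\qquad\max_{i\in I_1}\|a_i\|\le C,\qquad\sum_{i\in I_1}\|a_i\|^2\lessapprox n\epsilon^2 .
$$

The rows of $\bar U=[X\ \bar M]$ in $I_1$ therefore have Gram matrix at least $cnI$. The columns of $\bar U$ lie in the span of $U$, so $U=\bar Ug$ for some $g\in\mathcal G$.

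*Step 3: average error of the columns.* Let $F_j^1(\theta)$ be the part of $F_j(\bar U,\theta)$ from the rows in $I_1$. By Step 2 and (S1),

$$
F_j^1(\theta_{0j})\ge F_j(U_0,\theta_{0j})-\tilde O(n\epsilon),\qquad\|\nabla F_j^1(\theta_{0j})\|\lessapprox n\epsilon .
$$

The Hessian of $F_j^1$ is at least $n^{1-o(1)}I$ on the unit ball about $\theta_{0j}$. The omitted summands are nonnegative, so convexity gives

$$
F_j(\bar U,\bar\theta_j)-F_j(U_0,\theta_{0j})\ge n^{1-o(1)}\min(\|b_j\|,\|b_j\|^2)-\tilde O(n\epsilon).
$$

Summing over $j$ and using (S9), we obtain $\sum_j\min(\|b_j\|,\|b_j\|^2)\lessapprox p\epsilon$. Hence $\sum_j\|b_j\|\lessapprox p\epsilon^{1/2}$, and in particular $\bar\Theta^\top\bar\Theta\succeq cpI$.

*Step 4: uniform error.* The first bound in (S9), together with the two Gram matrix bounds, gives $\|g\|^2\lessapprox p\epsilon^2$ and $\|\bar\Sigma^{-1}\|\lessapprox n\epsilon^2$. Lemma 3(b) and then Lemma 3(a), with $r=\epsilon^{1/2}$, place the representative in $\mathcal N\{\tilde O(\epsilon^{1/2})\}$.

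Pass to the loading slice, which preserves these bounds. All $|\Delta_{ij}|$ are now at most one, so (S10) gives $\|\Delta\|_F\lessapprox\epsilon(np)^{1/2}$. On this slice, $\Delta(I-P_{\Lambda_0})=\bar Ub^\top$. Therefore $\|b\|_F\lessapprox\epsilon p^{1/2}$. Applying Lemma 3(b) and (a) again, now with $r=\epsilon$, finishes the proof. ∎

**Proof of Proposition 2.** On the factor slice, the components of $M$ inside and orthogonal to the span of $U_0$ are $XD+M_0A$ and $aA$. Hence $dM\propto|\det A|^{n-d}\,dD\,dA\,da$. Now substitute $\xi=T(\bar U)g$ for $g$. Under the prior, $\xi$ and $a$ are then independent, $\xi\sim\nu$, and $a$ has density proportional to $|\bar U^\top\bar U|^{-(n-q)/2}$.

The measure $|\Sigma|^{-(d+1)/2}d\Sigma\prod_jN_d(d\theta_j;0,\Sigma)$ is invariant under $(\Theta,\Sigma)\mapsto(\bar\Theta,\bar\Sigma)$. It is proportional to $|\bar\Theta^\top\bar\Theta|^{-p/2}d\bar\Theta$ times the stated Wishart law. The posterior is thus proportional to the product of $e^{-W}$, that Wishart law, $\nu$, and the indicator in (2).

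By Proposition 1, we can choose $\delta$ so that $\mathcal N(\delta/2)$ has overwhelming posterior mass. On $\mathcal N(\delta)$, we have $T(\bar U)=I+\tilde O(\epsilon)$. Under $\nu$ and the Wishart law, with overwhelming probability, $\xi$ is within $\tilde O(n^{-1/2})$ of some $\mathrm{diag}(I_q,O)$ and $\bar\Sigma=\Theta_0^\top\Theta_0/p+\tilde O(\epsilon)$. By Assumption 3, the indicator then equals one. This proves the representation.

The two log-determinants contribute $O(\|a\|_F^2+\|b\|_F^2)=\tilde O(\epsilon^2)\|v\|^2$ to $\partial^2W[v,v]$ in the direction $v=(a,b)$. The Hessian bound follows from Lemma 4.

Finally, $\theta_j=\xi^{-1}T(\bar U)\bar\theta_j$. Given $(a,\bar\Sigma,\xi)$, the vectors $T(\bar U)\bar\theta_j$ are exactly the independent regression draws that define $\tilde\Pi$. Their law does not involve $\xi$. Since $\xi$ is independent of $(a,\bar\Sigma)$ with law $\nu$, up to a negligible error, the last claim follows. ∎

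**Proof of Proposition 3.** We compare the posterior draw with a second draw of the true factors. The two can be coupled much more closely than either is to $M_0$.

*Step 1: a copy of the true factors.* Let $\pi_0$ be the law with potential $V_0(M)=F(M,\Theta_0)+\|M\|_F^2/2$. This is the conditional law of $M_0$ given $Y$, a fact known as the Nishimori identity (Nishimori, 2001).

By Lemma 3(b), $\pi_0$ gives overwhelming mass to a set $\{\max_i\|a_i\|\lessapprox\epsilon\}$. On that set, $V_0$ is $1/2$-strongly convex in $\|\cdot\|_G$ by Lemma 4(a). Each $\phi\in\mathcal F$ is $\tilde O\{(n/p)^{1/2}\}$-Lipschitz there, by (S5). Lemma 1(a) shows that, with overwhelming $\pi_0$-probability, every $\phi$ is within $\tilde O\{(n/p)^{1/2}\}$ of its $\pi_0$-median.

This last property depends on $Y$ alone, and it holds whenever (S1) does. Since $M_0\mid Y\sim\pi_0$, with probability tending to one $M_0$ obeys the same bounds. Consequently, a fresh draw $M_1\sim\pi_0$ satisfies, with overwhelming probability,

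$$
\max_{\phi\in\mathcal F}|\phi(M_1)-\phi(M_0)|\lessapprox(n/p)^{1/2}.\tag{S11}
$$

*Step 2: coupling.* Take the loading-slice representative of a posterior draw, so that $g$ is a function of $\Theta$. By Propositions 1 and 2, with overwhelming probability it lies in $\mathcal N\{\tilde O(\epsilon)\}$, the matrices $g^{\pm1}$ and $\bar\Sigma^{-1}$ are bounded, and

$$
\chi:=\min_O\|g-\mathrm{diag}(I_q,O)\|\lessapprox n^{-1/2}+\|T(\bar U)-I\|.
$$

Given $\Theta$, the matrix $\bar M$ has potential (S2). On $\{\max_i\|a_i\|\lessapprox\epsilon\}$, its gradient differs from $\nabla V_0$ by $\tilde O\{\|b\|_H+(n/p)^{1/2}\chi\}$ in the norm dual to $\|\cdot\|_G$. By Lemmas 1(c) and 3(b), we can couple $\bar M$ with $M_1\sim\pi_0$ so that, with overwhelming probability,

$$
\|\bar M-M_1\|_G\lessapprox\|b\|_H+(n/p)^{1/2}\chi .
$$

Put $v=(\bar M-M_1,b)$, a direction in the loading slice. Applying (S11) to the entries of $U^\top U$ gives $T([X\ M_1])=I+\tilde O(n^{-1/2})$. Hence $\chi\lessapprox n^{-1/2}+(np)^{-1/2}\|v\|$. It follows that

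$$
(n/p)^{1/2}\chi\lessapprox1+\|v\|/p,\qquad\|v\|\lessapprox1+\|b\|_H.\tag{S12}
$$

*Step 3: the score equation.* For a direction $v'=(a',b')$, define the linear form

$$
L[v']=\partial V(\bar M,\bar\Theta)[v']-\partial V_0(M_1)[a']+\sum_jS_j^\top b_j' .
$$

We compare it with $\partial F(\bar M,\bar\Theta)[v']-\partial F(M_1,\Theta_0)[v']$. There are three discrepancies.

- The two factor priors contribute $\tilde O\{(n/p)^{1/2}\chi+\|v\|/p\}\|v'\|$.
- The prior on $\bar\Theta$ contributes $\tilde O\{(p/n)^{1/2}\}\|v'\|$.
- Replacing each $\Psi_j(M_1)$ by $-S_j$ contributes $\tilde O(\|v'\|)$, by (S11).

Since $1+(p/n)^{1/2}\le2\epsilon p^{1/2}$, Lemma 4(a) and (S12) give, for all $v'$,

$$
Q(v,v')=L[v']+\tilde O(\epsilon p^{1/2}+\epsilon\|v\|)\,\|v'\|.\tag{S13}
$$

Now let $v'$ depend only on $M_0$ and on at most one column of $Y$. We claim that, with overwhelming probability,

$$
|L[v']|\lessapprox\|v'\|.\tag{S14}
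$$

For the two derivatives in the factors, this is Lemma 2, applied conditionally on $\Theta$ in the case of $\bar M$. For the derivative in $\bar\Theta$, let $\zeta_j$ be the gradient in $\theta_j$ in the original coordinates. The derivative equals $\mathrm{tr}(g^{-\top}\sum_j\zeta_jb_j'^\top)$. Lemma 2, applied conditionally on $(M,\Sigma)$, bounds each entry of the $d\times d$ sum by $\tilde O(n^{1/2}\|b'\|_F)$.

For $\sum_jS_j^\top b_j'$, the exceptional column is bounded by (S1). The other columns are bounded by Hoeffding's inequality, conditionally on $M_0$ and that column. We use only $O(p)$ directions $v'$, so these last bounds hold together with probability tending to one.

*Step 4: conclusion.* Apply (S14) to $(-Ke,e)$, with $e$ ranging over an $H$-orthonormal basis of $\mathbb R^{p\times d}$ that depends only on $M_0$. For $v_b=(-Kb,b)$, the Cauchy–Schwarz inequality then gives $|L[v_b]|\lessapprox p^{1/2}\|b\|_H$. By Lemma 4(b), (S4) and (S13),

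$$
c\|b\|_H^2\le Q(v_b,v_b)=Q(v,v_b)\lessapprox(p^{1/2}+\epsilon\|v\|)\|b\|_H .
$$

Together with (S12), this yields $\|v\|\lessapprox p^{1/2}$. For $\phi\in\mathcal F$, we now combine (S5), (S6), (S13) and (S14) with $v'=v_f$:

$$
\phi(\bar M)-\phi(M_1)=Q(v_f,v)+\tilde O\{\epsilon(n/p)^{1/2}\|v\|\}=\tilde O(n^{1/2}\epsilon).
$$

Adding (S11) completes the proof. ∎

**Proof of Proposition 4.** By (S1), the derivative of $F$ at the truth satisfies $|\partial F_0[v']|\lessapprox\epsilon(np)^{1/2}\|v'\|$.

For existence, minimize $F$ over the intersection of the loading slice with $\mathcal N(\epsilon^{1/2})$. By Lemma 4, the minimizer $v=(a,b)$ satisfies $\|v\|\lessapprox\epsilon(np)^{1/2}$. By Lemma 3(b), the unconstrained minimizers over the $\eta_i$ lie within $\tilde O(\epsilon)$ of the truth. They are feasible, so $\nabla_MF=0$ at $v$. By Lemma 3(a), the unconstrained minimizers over the $\theta_j$ are also within $\tilde O(\epsilon)$. Moving them to the loading slice gives a feasible point with the same likelihood, so $\nabla_\Theta F=0$ at $v$ as well. Normalization preserves stationarity and gives an accurate $\tilde M$.

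Now take any joint mode, rotated toward $M_0$. Lemma 3(a) and then (b) place it in $\mathcal N(r)$ with $r\lessapprox n^{-c_1}$. Pass to the loading slice, which preserves (4), and let $v=(a,b)$. Condition (4) gives $|\partial F[v']|\lessapprox\epsilon^2(np)^{1/2}\|v'\|$. By Lemma 4(a),

$$
Q(v,v')=-\partial F_0[v']+\tilde O\{\epsilon^2(np)^{1/2}+r\|v\|\}\|v'\|.
$$

Taking $v'=v$ gives $\|v\|\lessapprox\epsilon(np)^{1/2}$. Lemma 3 then improves $r$ to $\tilde O(\epsilon)$.

Next take $v'=v_f=(a',b')$, for which

$$
\partial F_0[v_f]=-\sum_{i,j}R_{ij}(a_i'^\top\lambda_{0j}+u_{0i}^\top b_j').
$$

The column on which $f$ depends contributes $\tilde O\{1+(n/p)^{1/2}\}\|v_f\|$. The others contribute $\tilde O(\|v_f\|)$ by Hoeffding's inequality, simultaneously over $\mathcal F$ with probability tending to one. Both contributions are $\tilde O\{\epsilon^2(np)^{1/2}\}\|v_f\|$. By (S5) and (S6), $\phi(\bar M)-\phi(M_0)=\tilde O(n\epsilon^2)$. ∎

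**Proof of Proposition 5.** Matching gives $T(\bar U)=g_0+\tilde O(\tau n^{-1/2})$. Hence $\tilde Ug_0=\bar U\{I+\tilde O(\tau n^{-1/2})\}$ is also $\tau$-matched. The potential $V_j$ of $g_0^{-1}\tilde\theta_j$ has design $\tilde Ug_0$, so

$$
\nabla V_j(\theta_{0j})=-S_j+\tilde O(n^{1/2}\tau),\qquad\nabla^2V_j(\theta)=H_j+\tilde O(n\epsilon+n\|\theta-\theta_{0j}\|).
$$

By Lemma 3, the mode lies within $\tilde O(\epsilon)$ of $\theta_{0j}$, and so does a draw with overwhelming probability. In that region the Hessian is at least $cnI$. The gradient is $\tilde O(n^{1/2})$ at $\theta_{0j}$, and also at the draw by Lemma 2. Both the mode and the draw are therefore within $\tilde O(n^{-1/2})$ of $\theta_{0j}$.

The Laplace approximation and $N_d(\theta_j^o,H_j^{-1})$ also give overwhelming mass to a ball of this radius. On the ball, the gradients of all three potentials equal $H_j(\theta-\theta^o_j)+\tilde O(n^{1/2}\tau)$. By Lemma 1(b), the restricted laws have Kullback–Leibler divergence $\tilde O(\tau^2)$ from the restricted oracle law. Sum over $J$, use Pinsker's inequality, and apply the common map $\xi^{-1}g_0$. ∎

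### B.3 Auxiliary Lemmas

**Lemma 1 (Strongly log-concave laws).** *Let $P\propto e^{-V}$ and $P'\propto e^{-V'}$ on the same compact convex subset of a Euclidean space. Suppose that $\nabla^2V\succeq\alpha I$ and $\|\nabla V-\nabla V'\|\le t$ on this set. Then:*

*(a) every 1-Lipschitz $\phi$ satisfies $\mathrm{var}_P(\phi)\le1/\alpha$ and $P(|\phi-E_P\phi|>s)\le2e^{-\alpha s^2/2}$;*

*(b) $\mathrm{KL}(P'\,\|\,P)\le t^2/(2\alpha)$;*

*(c) there is a coupling of $P$ and $P'$ under which the two draws are almost surely within $t/\alpha$.*

Parts (a) and (b) are the Poincaré, concentration and logarithmic Sobolev inequalities for strongly log-concave laws (Bakry et al., 2014, Chapters 4 and 5). Part (c) is Proposition 1.1 of Khudiakova et al. (2024), applied to a Lipschitz extension of $V'-V$.

**Lemma 2 (Sub-Gaussian gradients).** *If a random vector has density $e^{-V}$ on a Euclidean space and $\nabla^2V\preceq\bar H$, then $E\exp(t^\top\nabla V)\le\exp(t^\top\bar Ht/2)$ for all $t$.*

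*Proof.* Integrate the inequality $e^{-V(x-t)}\ge\exp\{-V(x)+t^\top\nabla V(x)-t^\top\bar Ht/2\}$ over $x$. This fact is known; see Altschuler and Chewi (2024). ∎

**Lemma 3 (One regression at a time).** *Let $\epsilon\le r\le n^{-c}$.*

*(a) If $\sum_i\|a_i\|\lessapprox nr$ and $\|\bar\Sigma^{-1}\|\lessapprox nr$, then $\|\nabla_{\bar\theta_j}V\|\lessapprox nr$ implies $\|b_j\|\lessapprox r$.*

*(b) If $\sum_j\|b_j\|\lessapprox pr$ and $\|g\|^2\lessapprox pr$, then $\|\nabla_{\bar\eta_i}V\|\lessapprox pr$ implies $\|a_i\|\lessapprox r$.*

*The same holds with $F$ in place of $V$, and in each case a minimizer exists. The gradient conditions hold with overwhelming probability for a draw from the corresponding full conditional. For a posterior draw, they hold simultaneously for all representatives satisfying the other hypotheses.*

*Proof.* In (a), the gradient at $\theta_{0j}$ equals $-S_j+\tilde O(\sum_i\|a_i\|+\|\bar\Sigma^{-1}\|)=\tilde O(nr)$. All but $\tilde O(nr^{1/2})$ rows have $\|a_i\|\le r^{1/2}$. These rows alone make the Hessian at least $n^{1-o(1)}I$ on the unit ball about $\theta_{0j}$. By convexity,

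$$
\|\nabla_{\bar\theta_j}V(\bar\theta_j)-\nabla_{\bar\theta_j}V(\theta_{0j})\|\ge n^{1-o(1)}\min(1,\|b_j\|).
$$

This proves (a), and the same curvature bound gives a minimizer inside the ball. Part (b) is proved in the same way with rows and columns exchanged. There, the prior contributes $\tilde O(\|g\|^2)$ to the gradient at $\eta_{0i}$.

The Hessian in $\bar\theta_j$ is everywhere at most $\bar H=\bar U^\top\bar U/4+\bar\Sigma^{-1}$. By Lemma 2, a conditional draw satisfies $\|\bar H^{-1/2}\nabla_{\bar\theta_j}V\|\lessapprox1$ with overwhelming probability. This quantity is the same for every representative. Under the hypotheses of (a), $\|\bar H\|^{1/2}\lessapprox n^{1/2}+nr\lessapprox nr$, which gives the gradient condition. For (b), use $\bar H=\bar\Lambda^\top\bar\Lambda/4+AA^\top$. ∎

**Lemma 4 (Curvature).**

*(a) On $\mathcal N(r)$ with $\epsilon\le r\le n^{-c}$, we have $|\partial^2F[v,v']-Q(v,v')|\lessapprox r\|v\|\|v'\|$ for all directions $v$ and $v'$.*

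*(b) For directions $v$ in either slice, $Q(v,v)\ge c\|v\|^2$.*

*Proof.* For a direction $v=(a,b)$, let $b^\lambda_j$ be the last $k$ entries of $b_j$. Then

$$
\partial^2F[v,v]=\sum_{i,j}h'(z_{ij})(a_i^\top\bar\lambda_j+\bar u_i^\top b_j)^2-2\sum_{i,j}\{y_{ij}-h(z_{ij})\}a_i^\top b_j^\lambda .
$$

On $\mathcal N(r)$, we have $|z_{ij}-z_{0ij}|\lessapprox r$. The first sum therefore differs from $Q(v,v)$ by $\tilde O(r)(p\|a\|_F^2+n\|b\|_F^2)$. By (S1), $\|Y-h(Z)\|\lessapprox r(np)^{1/2}$, so the second sum is of the same order. Polarization gives (a).

For (b), write $v=(a',b')+(U_0\Gamma,-\Lambda_0\Gamma^\top)$ with $\Lambda_0^\top b'=0$. The weights are bounded below on the rows in $I_0$. Keep only those rows and multiply on the right by $I-P_{\Lambda_0}$ to get

$$
Q(v,v)\ge c\|(a'\Lambda_0^\top+U_0b'^\top)_{I_0}\|_F^2\ge c\|(U_0b'^\top)_{I_0}\|_F^2\ge c\|b'\|_H^2 .
$$

By (S4), $\|a'\|_G\le Q(v,v)^{1/2}+\|b'\|_H\le CQ(v,v)^{1/2}$. On the loading slice $\Gamma=0$, and the claim follows.

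On the factor slice, $U_0^\top U_0\Gamma=-U_0^\top a'$. The Cauchy–Schwarz inequality and (S1) give

$$
cn\|\Gamma\|\le\Big(\sum_i\|u_{0i}\|^2e^{C_0\|u_{0i}\|}\Big)^{1/2}\Big(\sum_ie^{-C_0\|u_{0i}\|}\|a_i'\|^2\Big)^{1/2}\le C(n/p)^{1/2}\|a'\|_G .
$$

The group direction therefore has norm at most $C(np)^{1/2}\|\Gamma\|\le C\|a'\|_G$, which completes the proof. ∎
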